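\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\rsa}{\rightsquigarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\md}{mod}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
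\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Infinite marked surfaces and arbitrary polygons]{Cluster tilting subcategories and torsion pairs for infinite marked surfaces and arbitrary polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a cluster category for every unpunctured marked surface, allowing infinitely many marked points and infinite genus, and classify its cluster tilting subcategories and torsion pairs. We also classify the torsion pairs in the Igusa--Todorov categories of arbitrary cyclically ordered sets, and in higher cluster categories of type $A$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\cZ$ be an admissible subset of the circle, and let $\cC(\cZ)$ be the cluster category of Dynkin type $A_\infty$ attached to it by Igusa and Todorov \cite[sec.\ 2.4]{IT}. Gratz, Holm, and J\o rgensen proved two classification theorems for $\cC(\cZ)$. Its cluster tilting subcategories are given by the maximal sets of pairwise non-crossing diagonals with a fountain or a leapfrog at every limit point \cite[thm.\ 0.5]{GHJ}. Its torsion pairs are given by the sets of diagonals which satisfy the Ptolemy condition and a convergence condition \cite[thm.\ 0.9]{GHJ}.

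In these theorems the surface is a disc, and the vertex set is discrete with two-sided limits. We address both restrictions. Subsections \ref{sub:A}--\ref{sub:C} extend the two theorems to all unpunctured marked surfaces, compact or not. Subsection \ref{sub:D} returns to the disc and classifies torsion pairs with no hypothesis on the vertex set.

The closest earlier results are the following.
\begin{itemize}
\setlength\itemsep{4pt}
\item For the disc, \cite{GHJ} builds on \cite{HJ}, \cite{LP}, \cite{Ng}, and \cite{CZZ}. Cluster tilting subcategories for locally discrete vertex sets are classified in \cite{SvR}. Torsion pairs are classified in \cite{Fr} for the completions of \cite{PY} with finitely many limit points, and in \cite{CSP} for categories generated by a spherical object.
\item For compact surfaces with finitely many marked points, the indecomposable objects are described in \cite{BZ} and the torsion pairs in \cite{ZZZ}. Cluster algebras of surfaces with infinitely many marked points were introduced in \cite{CF}.
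\end{itemize}
Our method for surfaces is covering theory in the spirit of \cite{BG}. Torsion pairs in cluster tubes were described by periodic diagrams in \cite{HJR}. The main difficulty here is that the covering functor is not dense, since it misses the band objects.

We do not treat punctures, for which see \cite{QZ} in the finite case. For compact surfaces our category has the same cluster-tilted algebras and the same kinds of indecomposable objects as the one in \cite{BZ}; we neither prove nor use an equivalence between the two.

\subsection{The cluster categories $\cC(S,M)$}
\label{sub:A}

Throughout, $k$ is an algebraically closed field.

\begin{Definition}[Admissible sets]
Let $\overline S$ be a compact connected oriented surface with non-empty boundary. A subset $M\subset\partial\overline S$ is {\em admissible} if it is discrete, meets each boundary component, and approaches each point of $L(M)=\overline M\setminus M$ from both sides.

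If $\overline S$ is a disc, we require the set to be infinite and denote it by $\cZ$. Each $z\in\cZ$ has a predecessor $z^-$ and a successor $z^+$. A {\em diagonal} is a pair of distinct non-neighbouring points of $\cZ$. Two diagonals {\em cross} if their four endpoints are distinct and alternate around the circle.
\end{Definition}

\begin{Definition}[Marked surfaces]
\label{def:surface}
A {\em marked surface} $(S,M)$ is a connected oriented surface $S$ with a subset $M\subset\partial S$, such that $S$ has a triangulation with vertex set $M$ in which each vertex lies in only finitely many triangles. Loops and multiple edges are allowed. We exclude compact discs, which are covered by Theorem \ref{thm:D}.
\end{Definition}

The genus and the number of boundary components may be infinite. If $M$ is admissible in $\overline S$, then $(\overline S\setminus L(M),M)$ is a marked surface. To triangulate it, start with a finite subset of $M$ and insert the other points one at a time, each by glueing a triangle onto a boundary edge. A vertex receives no further triangles once both its neighbours are present.

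The preimage of $M$ in the universal cover of $S$ can be viewed as an admissible set $\cZ$, on which $G=\pi_1(S)$ acts; see Lemma \ref{lem:cover}. A {\em curve} is a $G$-orbit of diagonals, that is, a homotopy class of paths between marked points other than a constant path or a boundary edge. Two curves {\em cross} if some of their lifts do. An {\em arc} is a curve which does not cross itself. For a set $\cX$ of curves, $\wt\cX$ denotes the set of all lifts.

In Section \ref{sec:surface} we construct a Hom-finite Krull--Schmidt triangulated category $\cC(S,M)$. It equals $\cC(\cZ)$ if $S$ is simply connected, and it is $2$-Calabi--Yau if $\operatorname{char}k\ne2$. Its indecomposable objects are a {\em string object} $E(c)$ for each curve $c$, and {\em band objects} supported on closed curves. The classification theorems hold in every characteristic.

\subsection{Cluster tilting subcategories of $\cC(S,M)$}
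\label{sub:B}

\begin{Definition}[Leapfrogs and fountains, {\cite[def.\ 0.4]{GHJ}}]
Let $a\in L(\cZ)$. A {\em leapfrog at $a$} is a sequence of diagonals $\{x_i,y_i\}$ with $x_i\to a$ from below and $y_i\to a$ from above. A {\em fountain at $a$} consists of two sequences of diagonals $\{z,x_i\}$ and $\{z,y_i\}$, with $z$ fixed, $x_i\to a$ from below, and $y_i\to a$ from above.
\end{Definition}

\begin{Theorem}[=Theorem \ref{thm:ct}]
\label{thm:A}
The cluster tilting subcategories of $\cC(S,M)$ are precisely the subcategories $\add E(\cX)$, where $\cX$ is a maximal set of pairwise non-crossing arcs such that $\wt\cX$ contains a fountain or a leapfrog at each point of $L(\cZ)$.
\end{Theorem}

When $S$ comes from a compact surface, the condition need only be checked at the limit points of $M$. We say that $\cX$ has a fountain or leapfrog at $a\in L(M)$ if $\wt\cX$ has one at a lift of $a$.

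\begin{Corollary}[=Corollary \ref{cor:ct}]
\label{cor:B}
Let $M$ be admissible in $\overline S$ and set $S=\overline S\setminus L(M)$. The cluster tilting subcategories of $\cC(S,M)$ correspond to the maximal sets of pairwise non-crossing arcs with a fountain or a leapfrog at each point of $L(M)$.
\end{Corollary}

\subsection{Torsion pairs in $\cC(S,M)$}
\label{sub:C}

The next two conditions come from \cite[rmk.\ 0.10]{GHJ} and \cite[def.\ 0.3]{Ng}. An eventually constant sequence is regarded as converging from above.

\begin{Definition}[Conditions on diagonals]
\label{def:PCdiag}
A set of diagonals satisfies {\em PC} if, whenever it contains a sequence $\{x_i,y_i\}$ with $x_i\to p$, $y_i\to q$, and $p\ne q$, it contains such a sequence in which both endpoints converge from above. It satisfies the {\em Ptolemy condition} if, whenever two of its elements cross, it contains every diagonal joining an endpoint of one to an endpoint of the other.
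\end{Definition}

We write $\langle-\rangle$ for closure under extensions and direct summands.

\begin{Theorem}[=Theorem \ref{thm:tp}]
\label{thm:C}
The map $\cX\mapsto\langle E(\cX)\rangle$ is a bijection from the sets of curves for which $\wt\cX$ satisfies PC and the Ptolemy condition to the torsion classes of $\cC(S,M)$.

The string objects in $\langle E(\cX)\rangle$ are those of $\cX$. A band object lies in $\langle E(\cX)\rangle$ if and only if every curve which crosses its closed curve also crosses a curve in $\cX$.
\end{Theorem}

\subsection{Torsion pairs for arbitrary polygons}
\label{sub:D}

Igusa and Todorov define a triangulated category $\cC_\varphi(Z)$ for any cyclically ordered set $Z$ and any admissible automorphism $\varphi$. The following language treats these together with the derived and higher cluster categories of type $A$.

\begin{Definition}[Chords]
\label{def:chords}
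Let $\Omega$ be a linearly ordered set, and $\rho$ an order automorphism with $x<\rho x$ for all $x$. A {\em chord} is a pair $X=(x_0,x_1)$ with $x_0<x_1<\rho x_0$. Pairs are ordered componentwise. We set $\Sigma X=(x_1,\rho x_0)$, and write
\[
 X\rsa Y\quad\text{if}\quad x_0\le y_0<x_1\le y_1<\rho x_0 .
\]
For a set $\cX$ of chords, $\cX^\perp$ is the set of chords $Y$ such that no $X\in\cX$ satisfies $X\rsa Y$.

Let $\widehat\Omega$ be the set of final segments of $\Omega$, ordered by reverse inclusion and given the order topology. We identify $x\in\Omega$ with $\{y\mid y\ge x\}$. There are two conditions on $\cX$.
\begin{description}
\item[PC] If $(p,q)$ is in the closure of $\cX$ in $\widehat\Omega^2$ and $p<q<\rho p$, then for each $Y\in\Omega^2$ with $(p,q)\le Y$ there is $X\in\cX$ with $(p,q)\le X\le Y$.
\item[Ptolemy] If $X,X'\in\cX$ and $x_0<x_0'\le x_1<x_1'\le\rho x_0$, then $\cX$ contains those of $(x_0,x_1')$ and $(x_0',x_1)$ which are chords.
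\end{description}
\end{Definition}

A category {\em of type $A(\Omega,\rho)$}, see Definition \ref{def:typeA}, has its indecomposable objects parametrised by a map $F$ on chords, with morphisms governed by $\rsa$. A set of chords is {\em saturated} if it is a union of fibres of $F$.

\begin{Theorem}[=Theorem \ref{thm:typeA}]
\label{thm:D}
Let $\cC$ be of type $A(\Omega,\rho)$, and let $\cX$ be a saturated set of chords. Then $\add F(\cX)$ is
\begin{enumerate}
\item precovering if and only if $\cX$ satisfies PC;
\item a torsion class if and only if $\cX$ satisfies PC and the Ptolemy condition;
\item cluster tilting if and only if $\cX$ satisfies PC and $\cX^\perp=\Sigma\cX$.
\end{enumerate}
\end{Theorem}

The theorem applies to every $\cC_\varphi(Z)$, including the continuous cluster category. It also applies to the derived category of any linearly ordered set, and to the $d$-Calabi--Yau cluster categories of bounded locally discrete linearly ordered sets for all $d\ge2$. The case $\cC=\cC(\cZ)$ gives a short new proof of \cite[thms.\ 0.9 and 3.1]{GHJ}.

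Section \ref{sec:typeA} proves Theorem \ref{thm:D}, and Section \ref{sec:IT} verifies the examples. Section \ref{sec:surface} constructs $\cC(S,M)$. Section \ref{sec:tp} proves Theorem \ref{thm:C}, and Section \ref{sec:ct} proves Theorem \ref{thm:A} and Corollary \ref{cor:B}.

\section{Torsion pairs in categories of type $A$}
\label{sec:typeA}

\begin{Setup}
\label{setup}
Let $\cC$ be a $k$-linear Hom-finite Krull--Schmidt triangulated category. Subcategories are full and closed under isomorphisms, finite sums, and summands. We write $\cU*\cV$ for the class of middle terms of triangles $U\to E\to V\to\Sigma U$ with $U\in\cU$, $V\in\cV$. A pair $(\cU,\cV)$ is a {\em torsion pair}, and $\cU$ a {\em torsion class}, if $\Hom(\cU,\cV)=0$ and $\cC=\cU*\cV$. Then $\cV=\cU^\perp$ and $\cU={}^\perp\cV$. A subcategory $\cU$ is {\em cluster tilting} precisely when $(\cU,\Sigma\cU)$ is a torsion pair.

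We use two facts from \cite[props.\ 2.1 and 2.3]{IY}. If $\Hom(\cU,\cV)=0$, then $\cU*\cV$ is closed under summands. A subcategory $\cU$ is a torsion class if and only if it is precovering and extension closed; equivalently, it is precovering and $\cU={}^\perp(\cU^\perp)$.
\end{Setup}

\begin{Definition}[Type $A$]
\label{def:typeA}
The category $\cC$ is {\em of type $A(\Omega,\rho)$} if there are an indecomposable object $FX$ for each chord $X$, and a morphism $b_{XY}\colon FX\to FY$ whenever $X\rsa Y$, with the following properties.
\begin{enumerate}
\item Each indecomposable object is isomorphic to some $FX$. Moreover, $FX\cong FY$ implies $FX=FY$, and $F\Sigma X\cong\Sigma FX$.
\item The $b_{X'Y}$ with $FX'=FX$ form a basis of $\Hom(FX,FY)$, and so do the $b_{XY'}$ with $FY'=FY$.
\item The composite $b_{YW}b_{XY}$ is a non-zero multiple of $b_{XW}$ if $X\rsa W$, and is zero otherwise.
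\end{enumerate}
\end{Definition}

For the rest of the section, $\cC$ is of type $A(\Omega,\rho)$ and $\cX$ is saturated. The chords $X$ with $X\rsa Y$ form the rectangle
\[
 R(Y)=(\rho^{-1}y_1,y_0]\times(y_0,y_1].
\]
If $X,U\in R(Y)$, then $X\rsa U$ if and only if $X\le U$. For $\cC(\cZ)$, the first equivalence in the next lemma already appears in \cite[sec.\ 3]{GHJ}.

\begin{Lemma}
\label{lem:pc}
The following are equivalent.
\begin{enumerate}
\item $\add F(\cX)$ is precovering.
\item For each chord $Y$, the poset $\cX\cap R(Y)$ has a finite cofinal subset.
\item $\cX$ satisfies PC.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i)$\Leftrightarrow$(ii). If $U^1,\dots,U^n$ are cofinal in $\cX\cap R(Y)$, then the $b_{U^jY}$ form a precover of $FY$. Conversely, by expanding the components of a precover in the bases, we get a precover consisting of finitely many $b_{U^jY}$ with $U^j\in\cX\cap R(Y)$. Let $X\in\cX\cap R(Y)$, and factor $b_{XY}$ through this precover. Expanding in the bases again shows that $X\rsa U^j$ for some $j$.

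For the other equivalence, note that $\widehat\Omega$ is a complete linear order, hence compact. For $x\in\Omega$, the set $\{p\mid p\le x\}$ is open and closed, because $x$ has the immediate successor $\{y\mid y>x\}$ in $\widehat\Omega$. Thus
\[
 \widehat R(Y)=\{(p,q)\mid\rho^{-1}y_1<p\le y_0<q\le y_1\}
\]
is compact and open, and so is $\{(p,q)\mid(p,q)\le U\}$ for each chord $U$.

(iii)$\Rightarrow$(ii). By PC, each point of $\widehat R(Y)$ in the closure of $\cX$ lies below an element of $\cX\cap R(Y)$. By compactness, finitely many such elements suffice.

(ii)$\Rightarrow$(iii). Let $(p,q)\le Y$ be as in PC. Whenever $p'<q'$ in $\widehat\Omega$, some $z\in\Omega$ satisfies $p'\le z<q'$. We can therefore decrease $Y$ so that $p\le y_0<q\le y_1<\rho p$. Then $Y$ is a chord, and $(p,q)$ lies in the open set $\widehat R(Y)$, so it lies in the closure of $\cX\cap R(Y)$. Hence it lies below an element of the finite cofinal subset.
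\end{proof}

\begin{Lemma}
\label{lem:ptolemy}
Suppose that $\cX$ satisfies PC. Then $\cX$ satisfies the Ptolemy condition if and only if for each chord $Y\notin\cX$ there is $V\in\cX^\perp$ with $Y\rsa V$.
\end{Lemma}

\begin{proof}
``If''. Let $X,X'$ be as in the Ptolemy condition. Suppose $(x_0,x_1')\rsa V$. Then $X\rsa V$ if $v_0<x_1$, and $X'\rsa V$ otherwise. Suppose $(x_0',x_1)\rsa V$. Then $X\rsa V$ if $v_1<\rho x_0$, and $X'\rsa V$ otherwise. In each case $V\notin\cX^\perp$, so the chords in question belong to $\cX$.

``Only if''. Let $Y\notin\cX$. Let $u$ be the largest first coordinate of an element of $\cX\cap R(Y)$ with second coordinate $y_1$; if there is no such element, set $u=\rho^{-1}y_1$. Let $v$ be the largest second coordinate of an element of $\cX\cap R(Y)$ with first coordinate greater than $u$; if there is no such element, set $v=y_0$. The maxima exist by Lemma \ref{lem:pc}(ii). We have
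\[
 u<y_0\le v<y_1\le\rho u,
\]
so $V=(v,\rho u)$ is a chord with $Y\rsa V$.

Suppose that $X\in\cX$ satisfies $X\rsa V$, that is, $u<x_0\le v<x_1\le\rho u$. If $x_1>y_1$, then $\rho u>y_1$, so $(u,y_1)\in\cX$. The Ptolemy condition for $(u,y_1)$ and $X$ gives $(x_0,y_1)\in\cX$. Replacing $X$ by this chord, we can assume $x_1\le y_1$.

If $x_0>y_0$, then $v>y_0$, so $\cX\cap R(Y)$ contains some $(u',v)$ with $u'>u$. The Ptolemy condition for $(u',v)$ and $X$ gives $(u',x_1)\in\cX$. Replacing $X$ again, we can also assume $x_0\le y_0$. Now $X\in\cX\cap R(Y)$ has $x_0>u$ and $x_1>v$, contrary to the choice of $v$. Hence $V\in\cX^\perp$.
\end{proof}

\begin{Theorem}
\label{thm:typeA}
The subcategory $\cU=\add F(\cX)$ is precovering if and only if $\cX$ satisfies PC. It is a torsion class if and only if $\cX$ satisfies PC and the Ptolemy condition. It is cluster tilting if and only if $\cX$ satisfies PC and $\cX^\perp=\Sigma\cX$.
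\end{Theorem}

\begin{proof}
The first claim is Lemma \ref{lem:pc}. By Definition \ref{def:typeA}(ii), we have $FV\in\cU^\perp$ if and only if $V\in\cX^\perp$. Likewise, $FY\in{}^\perp(\cU^\perp)$ if and only if no $V\in\cX^\perp$ satisfies $Y\rsa V$. So the second claim follows from Lemma \ref{lem:ptolemy} and Setup \ref{setup}. Finally, $\cU^\perp=\Sigma\cU$ means $\cX^\perp=\Sigma\cX$. In that case the Ptolemy condition is vacuous, since its inequalities say $X'\rsa\Sigma X$.
\end{proof}

\section{The Igusa--Todorov categories $\cC_\varphi(Z)$}
\label{sec:IT}

We recall the construction of \cite{IT} in a form suited to group actions.

Let $Z$ be cyclically ordered. Its universal cover is a linearly ordered set $\wt Z$ with deck transformation $\sigma$. Let $\varphi$ be an order automorphism of $\wt Z$ which commutes with $\sigma$ and satisfies $x\le\varphi x\le\varphi^2x<\sigma x$.

The additive $k[[t]]$-category $\cP$ has indecomposable objects $P_x=P_{\sigma x}$. For $x\le y$ it has morphisms $f_{xy}=f_{\sigma x,\sigma y}\colon P_x\to P_y$, with $f_{yz}f_{xy}=f_{xz}$ and $f_{x,\sigma x}=t$. Each morphism $P_x\to P_y$ is a unique formal $k$-linear combination of the $f_{xy'}$ with $y'\ge x$ in the $\sigma$-orbit of $y$. Let $\Phi$ be the automorphism of $\cP$ induced by $\varphi^{-1}$. Let $\omega\colon\mathrm{id}\to\Phi^2$ have the components $f_{x,\sigma\varphi^{-2}x}$.

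A {\em factorisation} is a pair $(P,\theta)$ with $\theta\colon P\to\Phi P$ and $\Phi(\theta)\theta=\omega_P$. A morphism $(P,\theta)\to(Q,\theta')$ is a morphism $P\to Q$ commuting with $\theta$ and $\theta'$. It is {\em null-homotopic} if it equals $\Phi^{-1}(\theta')h+\Phi(h)\theta$ for some $h\colon P\to\Phi^{-1}Q$. As for ordinary matrix factorisations, the homotopy category $K(\cP)$ is triangulated, with $\Sigma(P,\theta)=(\Phi P,-\Phi\theta)$ and the usual cones. Sequences of factorisations which are split exact in $\cP$ give triangles.

This category is $\cC_\varphi(Z)$. The endomorphism $d$ used in \cite{IT} is $\theta$ followed by the natural map $\Phi P\to P$.

For $\varphi x_0\le x_1\le\sigma\varphi^{-1}x_0$, let $E(x_0,x_1)=E(x_1,\sigma x_0)$ be $P_{x_0}\oplus P_{x_1}$, where $\theta$ has the two entries $f_{x_0,\varphi^{-1}x_1}$ and $f_{x_1,\sigma\varphi^{-1}x_0}$. By the Krull--Schmidt theorem of \cite[sec.\ 2]{IT}, each factorisation is a direct sum of these. The object $E(x_0,x_1)$ is zero in $K(\cP)$ if and only if one of the two inequalities is an equality.

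\begin{Proposition}
\label{prop:IT}
The category $\cC_\varphi(Z)$ is of type $A(\wt Z,\sigma\varphi^{-2})$, with $F(\varphi x_0,x_1)=E(x_0,x_1)$.
\end{Proposition}

\begin{proof}
For $(x_0,x_1)\le(y_0,y_1)$ there is a {\em basic morphism}
\[
 b=f_{x_0y_0}\oplus f_{x_1y_1}\colon E(x_0,x_1)\to E(y_0,y_1),
\]
and basic morphisms compose to basic morphisms. Extend $y_0,y_1$ to a sequence by $y_{n+2}=\sigma y_n$. Comparing coefficients in the commutation relation shows that the morphisms $E(x_0,x_1)\to E(y_0,y_1)$ are the formal linear combinations of the basic morphisms to the pairs $(y_n,y_{n+1})\ge(x_0,x_1)$.

The homotopy $f_{x_1,\varphi y_n}$ produces the basic morphism to $(y_n,y_{n+1})$, and so does the homotopy $f_{x_0,\varphi y_{n-1}}$. Hence the homotopy classes have a basis indexed by the $n$ with
\begin{equation}
\label{eq:hom}
 x_0\le y_n<\varphi^{-1}x_1\quad\text{and}\quad x_1\le y_{n+1}<\sigma\varphi^{-1}x_0 .
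\end{equation}
This says $(\varphi x_0,x_1)\rsa(\varphi y_n,y_{n+1})$, and proves Definition \ref{def:typeA}(ii) and (iii). Part (i) follows, since $\Sigma E(x_0,x_1)\cong E(\varphi^{-1}x_1,\sigma\varphi^{-1}x_0)$.
\end{proof}

\begin{Remark}[The admissible case]
\label{rmk:adm}
If $Z=\cZ$ is admissible and $\varphi z=z^+$, then $\cC_\varphi(Z)=\cC(\cZ)$. Saturated sets of chords are sets of diagonals, and $\Hom(E(X),\Sigma E(Y))\ne0$ if and only if $X$ and $Y$ cross. Without its two extreme points, $\widehat\Omega$ is the preimage of $\overline\cZ$ in the universal cover of the circle. So the conditions of Definition \ref{def:chords} become those of Definition \ref{def:PCdiag}.

If instead $Z=\overline\cZ$, with $\varphi$ extended to fix the limit points, then $\cC_\varphi(Z)$ has the same indecomposable objects and Hom spaces as the completion in \cite{PY}. Any set of limit points is allowed.
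\end{Remark}

\begin{Remark}[Derived and higher cluster categories]
Let $\Omega_0$ be linearly ordered, and let $\md k\Omega_0$ be the category of its finitely presented representations, with indecomposable projectives $P_a$. Order $\Omega=\mathbb Z\times(\{-\infty\}\cup\Omega_0)$ lexicographically, and set $\rho(n,a)=(n+1,a)$ and $P_{-\infty}=0$. For $a<b$, set
\[
 F((n,a),(n,b))=\Sigma^{2n}(P_b/P_a),\qquad F((n,b),(n+1,a))=\Sigma^{2n+1}(P_b/P_a).
\]
Then $D^b(\md k\Omega_0)$ is of type $A(\Omega,\rho)$. Indeed, each instance of the axioms involves finitely many points, so it reduces to the standard description of the derived category of a linearly oriented quiver of type $A_n$.

The axioms pass to an orbit category by an autoequivalence acting freely on indecomposables, provided that it is Hom-finite and triangulated with exact projection functor. If $\Omega_0$ is bounded and locally discrete, there is a Serre functor $\mathbb S$, see \cite{SvR}. By \cite{K}, the $d$-Calabi--Yau category $D^b(\md k\Omega_0)/\mathbb S\Sigma^{-d}$ is such an orbit category for each $d\ge2$.
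\end{Remark}

\section{The cluster categories $\cC(S,M)$}
\label{sec:surface}

\begin{Setup}
From now on, $(S,M)$ is a marked surface, and $T$ is the set of interior edges of a triangulation as in Definition \ref{def:surface}. Let $\cZ$ and $\wt T$ be the preimages of $M$ and $T$ in the universal cover. The dual graph of the lifted triangulation is a tree on which $G=\pi_1(S)$ acts freely. Hence $G$ is free, and each $\gamma\ne1$ translates a line in the tree, its {\em axis}.
\end{Setup}

\begin{Lemma}
\label{lem:cover}
\begin{enumerate}
\item The set $\cZ$ embeds in the circle as an admissible set. The group $G$ preserves its cyclic order and acts freely on $\cZ$ and on the diagonals.
\item The subcategory $\add E(\wt T)$ of $\cC(\cZ)$ is cluster tilting.
\item A diagonal crosses only finitely many elements of $\wt T$, and only finitely many $G$-translates of any given diagonal.
\item Each $\gamma\ne1$ fixes two limit points, which divide $\cZ$ into intervals $I_0$ and $I_1$. We have $\gamma x>x$ on $I_0$ and $\gamma y<y$ on $I_1$, and each $\gamma$-orbit is unbounded in both directions in its interval.
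\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The universal cover is an increasing union of finite triangulated polygons, so $\cZ$ is infinite, countable, and cyclically ordered. Each vertex has finite degree, so it is joined by boundary edges to a predecessor and a successor. Insert an open interval between any two consecutive vertices, and a point in every other cut. The result is a circle in which $\cZ$ is admissible. Deck transformations preserve the orientation and act freely on $\cZ$. They act freely on diagonals because $G$ is torsion free.

(ii) Each diagonal lies in one of the finite polygons, so $\wt T$ is a maximal non-crossing set. Given $a\in L(\cZ)$, start in any triangle and repeatedly cross the side facing $a$. This gives a nested sequence in $\wt T$. It is a leapfrog at $a$, because each vertex lies in a triangle and has finite degree. Now apply \cite[thm.\ 0.5]{GHJ}, as stated in the introduction.

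(iii) The first claim is clear. If $gX$ crosses $Y$, and we fix finite polygons containing $X$ and $Y$, then the $g$-translate of the first shares a triangle with the second. Since $G$ acts freely on triangles, this happens for finitely many $g$.

(iv) The elements of $\wt T$ dual to the edges of the axis are nested. As in (ii), they converge to a limit point in each direction. The claims follow because $\gamma$ translates this family and preserves the cyclic order.
\end{proof}

A diagonal {\em crosses the axis} of $\gamma$ if it has one endpoint in each of $I_0$ and $I_1$. This property is invariant under $\Sigma$. A curve crosses the closed curve of $\gamma$ if one of its lifts crosses the axis.

\begin{Definition}[The category $\cC(S,M)$]
Form $\cP$ for $\cZ$ and $\varphi z=z^+$. The group $G$ acts on $\cP$, compatibly with $\Phi$ and $\omega$. Let $\cP/G$ be the orbit category, with an object $P_m$ for each $m\in M$ and morphism spaces $\bigoplus_g\Hom(gP_x,P_y)$. The projection induces an exact functor $\pi\colon\cC(\cZ)\to K(\cP/G)$ with $\pi g=\pi$ and
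\begin{equation}
\label{eq:cover}
 \Hom(\pi A,\pi A')=\bigoplus_{g\in G}\Hom(gA,A').
\end{equation}
We define $\cC(S,M)$ as the idempotent completion \cite{BS} of the triangulated subcategory generated by the image of $\pi$. For a curve $c$ with lift $X$, the {\em string object} is $E(c)=\pi E(X)$.
\end{Definition}

By Lemma \ref{lem:cover}(iii), the spaces \eqref{eq:cover} are finite dimensional. Hence $\cC(S,M)$ is Hom-finite and Krull--Schmidt.

The images of the non-zero basic morphisms are bases of the Hom spaces between string objects. Chords increase strictly along non-identity basic morphisms, so a non-zero product of such morphisms has pairwise distinct partial products. On any finite set of string objects they therefore span a nilpotent ideal. Thus the string objects are indecomposable and pairwise non-isomorphic, and this ideal is the radical.

Now fix $\gamma\ne1$. Write diagonals crossing its axis as pairs $(x,y)\in I_0\times I_1$, ordered componentwise. For $(x,y)\le(x',y')$, the basic morphism $b\colon E(x,y)\to E(x',y')$ is non-zero. The sequence
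\begin{equation}
\label{eq:square}
 E(x,y)\xrightarrow{\binom bb}E(x',y)\oplus E(x,y')\xrightarrow{(b,\,-b)}E(x',y')
\end{equation}
is split exact in $\cP$, so it is part of a triangle.

\begin{Definition}[Band objects]
\label{def:band}
Set $A(x,y)=\pi E(x,y)$. Since $A(\gamma x,y)=A(x,\gamma^{-1}y)$, there are two morphisms $\alpha,\beta\colon A(x,y)\to A(\gamma x,y)$. They are the images of the basic morphisms from $E(x,y)$ to $E(\gamma x,y)$ and to $E(x,\gamma^{-1}y)$, respectively. For $J\in\mathrm{GL}_r(k)$, set
\[
 \delta=\alpha\otimes1-\beta\otimes J\colon A(x,y)^r\to A(\gamma x,y)^r,\qquad B(\gamma,J)=\cone\delta .
\]
We call $B(\gamma,J)$ a {\em band object} if $\gamma$ is not a proper power and $J$ is a Jordan block.
\end{Definition}

This is the usual presentation of a regular Kronecker module. The next lemma is the key to Theorem \ref{thm:C}: either term of the presentation can be given by {\em any} diagonal crossing the axis.

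\begin{Lemma}
\label{lem:indep}
Up to isomorphism, $B(\gamma,J)$ is independent of $(x,y)$. Moreover, $\Sigma B(\gamma,J)\cong B(\gamma,J)$.
\end{Lemma}

\begin{proof}
Let $x\le x'\le\gamma x$, and let $\alpha',\beta',\delta'$ be the morphisms for $(x',y)$. Consider the basic morphisms
\[
 A(x,y)\xrightarrow uA(x',y)\xrightarrow vA(\gamma x,y)\xrightarrow{u'}A(\gamma x',y).
\]
Then $\alpha=vu$ and $\alpha'=u'v$. By \eqref{eq:square} with $y'=\gamma^{-1}y$, there is a triangle beginning with
\[
 A(x,y)^r\xrightarrow{\binom u\beta}A(x',y)^r\oplus A(\gamma x,y)^r\xrightarrow{(\beta',\,-u')}A(\gamma x',y)^r .
\]
Apply the automorphism $\left(\begin{smallmatrix}1&0\\v&-J\end{smallmatrix}\right)$ to the middle term and $-J$ to the last term. The two morphisms become $\binom u\delta$ and $(\delta',-u')$. So $\delta$ and $\delta'$ are parallel sides of a homotopy cartesian square, and their cones are isomorphic by \cite[lem.\ 1.4.4]{N}.

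By Lemma \ref{lem:cover}(iv), finitely many such steps connect any two points of $I_0$. Independence of $y$ follows in the same way, with $\alpha$ and $\beta$ interchanged and $J$ replaced by $J^{-1}$.

The isomorphisms $\operatorname{diag}(1,-1)\colon\Sigma E(x,y)\to E(x^-,y^-)$ commute with $\gamma$ and with the basic morphisms between diagonals crossing the axis. They identify $\Sigma\delta$ with the morphism $\delta$ for $(x^-,y^-)$, proving the last claim.
\end{proof}

Set $\cT=\add\pi E(\wt T)$. By \eqref{eq:hom}, this is the gentle category of the triangulation, as in \cite{ABCP}. Its quiver has a vertex for each element of $T$, and an arrow for each corner of a triangle between two interior edges. The relations say that two consecutive arrows in one triangle compose to zero.

By Lemma \ref{lem:cover}(iii), finitely presented $\cT$-modules are the same as finite dimensional ones. Each is supported on finitely many vertices, so the theorem of Butler and Ringel \cite[sec.\ 3]{BR} applies. It says that the indecomposable modules are of two disjoint kinds:
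\begin{itemize}
\item {\em string modules}, given by finite reduced walks avoiding the relations; these include the indecomposable projectives;
\item {\em band modules}, given by a primitive closed walk of this kind and an invertible Jordan block as monodromy.
\end{itemize}
Such walks lift to reduced paths in the dual tree. In particular, the primitive closed walks are the images of the axes of the elements $\gamma\neq1$ which are not proper powers. Write $H(-)$ for the restriction of $\Hom(?,-)$ to $\cT$.

\begin{Lemma}
\label{lem:bandhom}
Let $B=B(\gamma,J)$ with $J\in\mathrm{GL}_r(k)$, and let $c$ be a curve.
\begin{enumerate}
\item Each of $\Hom(E(c),B)$ and $\Hom(B,E(c))$ is non-zero if and only if $c$ crosses the closed curve of $\gamma$.
\item The number $\frac1r\dim\Hom(B,E(c))$ is independent of $r$ and $J$.
\item If $B$ is a band object, then $HB$ is the band module of the axis of $\gamma$ with monodromy $J^{\pm1}$, the sign depending only on orientation conventions.
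\end{enumerate}
\end{Lemma}

\begin{proof}
Set $E_i=E(\gamma^ix,\gamma^iy)$ and $E_i'=E(\gamma^{i+1}x,\gamma^iy)$. Consider the zigzag with morphisms
\[
 b\otimes1\colon E_i^r\to(E_i')^r,\qquad -b\otimes J\colon E_i^r\to(E_{i-1}')^r .
\]
By \eqref{eq:cover}, the map $\Hom(E(c),\delta)$ is the direct sum of the maps
\[
 \partial_W\colon\bigoplus_i\Hom(E(W),E_i)^r\to\bigoplus_i\Hom(E(W),E_i')^r
\]
induced by the zigzag, where $W$ runs through the lifts of $c$ modulo $\langle\gamma\rangle$. The map $\Hom(\delta,E(c))$ has the dual description.

(i) Suppose that $W=\{w_0<w_1\}\subset I_0$, and let $(u,v)\in I_0\times I_1$. By \eqref{eq:hom},
\begin{equation}
\label{eq:side}
\begin{aligned}
 \Hom(E(W),E(u,v))\ne0&\iff w_0\le u<w_1^-,\\
 \Hom(E(u,v),E(W))\ne0&\iff w_0^+<u\le w_1 .
\end{aligned}
\end{equation}
Basic morphisms which change only $v$ induce isomorphisms on these spaces. So $\partial_W$ and its dual version are finite bidiagonal matrices with invertible diagonal, hence bijective. The case $W\subset I_1$ is symmetric. If no lift of $c$ crosses the axis, the same is true of the shifts of $c$, and the long exact sequences show that both Hom spaces vanish.

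If a lift crosses the axis, Lemma \ref{lem:indep} lets us choose the presentation so that $A(\gamma x,y)=E(c)$, or so that $\Sigma A(x,y)\cong E(c)$. Since $\delta$ is in the radical, the morphisms $A(\gamma x,y)^r\to B$ and $B\to\Sigma A(x,y)^r$ are non-zero.

(ii) Changing basis by $J^i$ on $E_i^r$ and $(E_i')^r$ turns the zigzag into $r$ copies of the zigzag for $r=1$, $J=1$. So the rank of $\Hom(\delta,E(c))$ is $r$ times a number independent of $r$ and $J$. Apply this to $c$ and its shifts, and use the long exact sequence.

(iii) Choose $(x,y)\in\wt T$. Then $H\Sigma A(x,y)=0$, so $HB$ is the cokernel of $H\delta$. By the proof of (i), the elements of $\wt T$ which do not cross the axis contribute nothing.

Let $W=(w_0,w_1)\in\wt T$ cross the axis. It crosses no translate of $(x,y)$. Hence, by \eqref{eq:hom}, $E(W)$ has a non-zero morphism to $E_i$ or $E_i'$ exactly when $W$ is less than or equal to the corresponding pair. Let $m$ be minimal with $w_0\le\gamma^{m+1}x$, and let $n$ be maximal with $w_1\le\gamma^ny$. Since $W$ does not cross $(\gamma^mx,\gamma^my)$, we have $m\le n$. The non-zero terms in $\partial_W$ are the $E_i'$ with $m\le i\le n$ and the $E_i$ with $m<i\le n$. Therefore $(v_i)\mapsto\sum_iJ^iv_i$ identifies the cokernel of $\partial_W$ with $k^r$.

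Under these identifications, the arrows along the axis act as the identity, and translation by $\gamma$ acts as $J$. This is the asserted band module.
\end{proof}

\begin{Theorem}
\label{thm:objects}
The indecomposable objects of $\cC(S,M)$ are the string objects and the band objects. The subcategory $\cT$ is cluster tilting.
\end{Theorem}

\begin{proof}
By \eqref{eq:cover}, $\Hom(\cT,\Sigma\cT)=0$. So $\mathscr K=\cT*\Sigma\cT$ is closed under summands, and $H$ induces an equivalence $\mathscr K/[\Sigma\cT]\to\md\cT$ by \cite[prop.\ 6.2]{IY}.

String objects lie in $\mathscr K$ by Lemma \ref{lem:cover}(ii). Choosing $(x,y)\in\wt T$ in Definition \ref{def:band} shows that each band object $B$ lies in $\mathscr K*\Sigma\cT=\mathscr K$. By Lemma \ref{lem:bandhom}(iii), $B$ is the sum of an indecomposable object and an object $\Sigma T'$ with $T'\in\cT$. As $\Sigma^{-1}B\cong B$, the projective module $HT'$ is a summand of the band module $HB$. Thus $T'=0$, and $B$ is indecomposable.

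Every band module has the form $HB$. Every string module is the push-down of a finite dimensional module over $\add E(\wt T)$. By Lemma \ref{lem:cover}(ii) and the same equivalence for $\cC(\cZ)$, the latter module comes from an object $A\in\cC(\cZ)$, and its push-down is $H\pi A$. Hence the indecomposable objects of $\mathscr K$ are exactly the string and band objects.

In particular $\Sigma\mathscr K=\mathscr K$. From $\cT*\mathscr K=\mathscr K$ we get $\Sigma\cT*\mathscr K=\mathscr K$, whence $\mathscr K*\mathscr K=\mathscr K$. So $\mathscr K$ is a thick subcategory containing the string objects, and equals $\cC(S,M)$.
\end{proof}

The following is not used later, but supports the name ``cluster category''. The trace in the proof is modelled on the Kapustin--Li formula \cite{KL}.

\begin{Proposition}
If $\operatorname{char}k\ne2$, then $\cC(S,M)$ is $2$-Calabi--Yau.
\end{Proposition}

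\begin{proof}
By Theorem \ref{thm:objects}, every object is a factorisation over $\cP/G$. For $h\colon P\to\Phi^3P$ in $\cP/G$, let $\tr h$ be the sum of the coefficients of the morphisms $f_{x,\sigma\varphi^{-3}x}$ in the diagonal entries of $h$. Evaluating on the $f_{xy}$ shows that
\[
 \tr(\Phi^i(a')a)=\tr(\Phi^j(a)a')\quad\text{for }a\colon P\to\Phi^iQ,\ a'\colon Q\to\Phi^jP,\ i+j=3 .
\]
Moreover, $\tr$ vanishes on composites with $\omega$, because $\sigma\varphi^{-2}x>\sigma\varphi^{-3}x$.

For $A=(P,\theta)$ and $f\colon A\to\Sigma^2A$, set $\Tr f=\tr(\Phi^2(\theta)f)$. The two properties of $\tr$ show that $\Tr$ vanishes on null-homotopic morphisms, and that $(a,a')\mapsto\Tr(a'a)$ is a natural pairing
\[
 \Hom(A,A')\times\Hom(A',\Sigma^2A)\to k .
\]
By \eqref{eq:hom}, the basic morphism $E(x_0,x_1)\to E(y_0,y_1)$ is non-zero if and only if the basic morphism $E(y_0,y_1)\to E(x_1^{--},\sigma x_0^{--})$ is. Their composite has trace $2$, and all other pairs of basis elements pair to zero. So the pairing is perfect on string objects. By the five lemma, it is perfect on all objects.
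\end{proof}

\section{Torsion pairs in the cluster categories $\cC(S,M)$}
\label{sec:tp}

We show that torsion pairs can be moved in both directions along $\pi$, and deduce Theorem \ref{thm:C}.

\begin{Proposition}
\label{prop:down}
If $(\cU,\cV)$ is a $G$-invariant torsion pair in $\cC(\cZ)$, then $(\langle\pi\cU\rangle,\langle\pi\cV\rangle)$ is a torsion pair in $\cC(S,M)$. The preimages of its two halves under $\pi$ are $\cU$ and $\cV$.
\end{Proposition}

\begin{proof}
By \eqref{eq:cover}, $\Hom(\langle\pi\cU\rangle,\langle\pi\cV\rangle)=0$. The class $\mathscr F=\langle\pi\cU\rangle*\langle\pi\cV\rangle$ is closed under sums and contains the image of $\pi$. It also satisfies
\[
 \langle\pi\cU\rangle*\mathscr F\subseteq\mathscr F,\qquad\mathscr F*\langle\pi\cV\rangle\subseteq\mathscr F .
\]
By Theorem \ref{thm:objects}, it remains to show that $\mathscr F$ contains each band object $B=B(\gamma,J)$.

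We first claim that some diagonal belonging to $\cU$ or $\cV$ crosses the axis of $\gamma$. Take any diagonal $D$ crossing the axis, and a triangle $U\to E(D)\to V\to\Sigma U$ with $U\in\cU$ and $V\in\cV$. Choose $u\in I_0$ and $v\in I_1$ below all endpoints, in the respective intervals, of $D$ and of the summands of $U\oplus V$. Then $\Hom(E(u,v),E(D))\ne0$. If no summand of $U\oplus V$ crossed the axis, then \eqref{eq:side} and its analogue for $I_1$ would give $\Hom(E(u,v),U\oplus V)=0$. This contradicts the triangle and proves the claim.

Now consider the triangle
\[
 A(\gamma x,y)^r\to B\to\Sigma A(x,y)^r\to\Sigma A(\gamma x,y)^r ,
\]
whose outer terms lie in $\mathscr F$. By Lemma \ref{lem:indep}, we are free to choose $(x,y)$. If a diagonal of $\cU$ crosses the axis, we arrange that $A(\gamma x,y)\in\pi\cU$. If a diagonal of $\cV$ crosses the axis, we arrange that $\Sigma A(x,y)\in\pi\cV$. In either case $B\in\mathscr F$.

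The last claim follows from \eqref{eq:cover}, since each half of a torsion pair is the perpendicular category of the other.
\end{proof}

\begin{Proposition}
\label{prop:up}
Every torsion pair $(\cU',\cV')$ in $\cC(S,M)$ arises as in Proposition \ref{prop:down}.
\end{Proposition}

\begin{proof}
Let $c$ be a curve, and let $f\colon U\to E(c)$ be a right minimal $\cU'$-precover. We claim that $U$ is a sum of string objects.

Suppose that $U=B\oplus U_1$ for a band object $B=B(\gamma,J)$. Let $J'$ be the Jordan block of twice the size of $J$ with the same eigenvalue, and set $B'=B(\gamma,J')$. The block triangular form of $J'$ gives a triangle
\[
 B\xrightarrow iB'\to B\to\Sigma B ,
\]
so $B'\in\cU'$. By Lemma \ref{lem:bandhom}(ii), $\dim\Hom(B',E(c))=2\dim\Hom(B,E(c))$. The long exact sequence then shows that $\Hom(i,E(c))$ is surjective.

Thus $f|_B$ extends to $B'$. The extension factors through the precover $f$, so $f|_B=fsi$ for some $s\colon B'\to U$. Let $e$ be the endomorphism of $U$ which is $si$ on $B$ and the inclusion on $U_1$. Then $fe=f$, so $e$ is invertible by minimality, and $i$ is a split monomorphism. This is impossible, since $B'$ is indecomposable and $\dim HB'=2\dim HB$. The claim follows.

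Let $\cU=\pi^{-1}(\cU')$. It is $G$-invariant and extension closed. Let $W$ be a lift of $c$. Under \eqref{eq:cover}, the morphism $f$ has finitely many non-zero components, each a morphism from an object of $\cU$ to $E(W)$. Together they form a $\cU$-precover of $E(W)$: factor the image of a morphism through $f$, and take the component indexed by $1\in G$. Hence $(\cU,\cV)$ is a $G$-invariant torsion pair for $\cV=\cU^\perp$.

If $E(W)\in\cV$, then $f=0$ by \eqref{eq:cover}, so $E(c)\in\cV'$. We have shown that $\langle\pi\cU\rangle\subseteq\cU'$ and $\langle\pi\cV\rangle\subseteq\cV'$. Both pairs are torsion pairs, so both inclusions are equalities.
\end{proof}

\begin{Theorem}
\label{thm:tp}
The map $\cX\mapsto\langle E(\cX)\rangle$ is a bijection from the sets of curves for which $\wt\cX$ satisfies PC and the Ptolemy condition to the torsion classes of $\cC(S,M)$.

The string objects in $\langle E(\cX)\rangle$ are those of $\cX$. A band object lies in $\langle E(\cX)\rangle$ if and only if every curve which crosses its closed curve also crosses a curve in $\cX$.
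\end{Theorem}

\begin{proof}
By Theorem \ref{thm:typeA} and Remark \ref{rmk:adm}, these sets $\cX$ parametrise the $G$-invariant torsion classes of $\cC(\cZ)$. Propositions \ref{prop:down} and \ref{prop:up} give the bijection and the statement about string objects.

Let $\cY$ be the set of curves which cross no curve in $\cX$. The second half of the torsion pair is $\langle\Sigma E(\cY)\rangle$. Since $\Sigma B\cong B$, a band object $B$ lies in the first half if and only if $\Hom(B,E(\cY))=0$. Now apply Lemma \ref{lem:bandhom}(i).
\end{proof}

\section{Cluster tilting subcategories of the cluster categories $\cC(S,M)$}
\label{sec:ct}

To deduce Theorem \ref{thm:A}, we must compare maximality on $S$ with maximality in the universal cover. The point is that a diagonal may cross its own translates.

\begin{Lemma}
\label{lem:max}
Let $\cX$ be a maximal set of pairwise non-crossing arcs such that $\wt\cX$ contains a fountain or a leapfrog at each point of $L(\cZ)$. Then $\wt\cX$ is a maximal set of pairwise non-crossing diagonals.
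\end{Lemma}

\begin{proof}
Let $D$ be a diagonal crossing no element of $\wt\cX$. It suffices to show that $D$ lifts an arc. Suppose instead that $D$ crosses $\gamma D$ for some $\gamma\ne1$. A fountain or leapfrog at a fixed point of $\gamma$ contains a diagonal $X\in\wt\cX$ which crosses the axis.

No $\gamma^iD$ crosses $X$, and $\gamma^iD$ crosses $\gamma^{i+1}D$. So all the $\gamma^iD$ lie on the same side of $X$. But their endpoints converge to the two fixed points of $\gamma$ as $i\to\pm\infty$, and $X$ separates these points. This is a contradiction.
\end{proof}

\begin{Theorem}
\label{thm:ct}
The cluster tilting subcategories of $\cC(S,M)$ are precisely the subcategories $\add E(\cX)$, where $\cX$ is a maximal set of pairwise non-crossing arcs such that $\wt\cX$ contains a fountain or a leapfrog at each point of $L(\cZ)$.
\end{Theorem}

\begin{proof}
The bijection of Propositions \ref{prop:down} and \ref{prop:up} matches the torsion pairs of the form $(\cU,\Sigma\cU)$ on the two sides. For such a pair in $\cC(\cZ)$, the subcategory $\add\pi\cU$ is rigid, so it equals $\langle\pi\cU\rangle$. Thus the cluster tilting subcategories of $\cC(S,M)$ are the $\add E(\cX)$ for which $\add E(\wt\cX)$ is cluster tilting in $\cC(\cZ)$.

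By \cite[thm.\ 0.5]{GHJ}, this means that $\wt\cX$ is a maximal set of pairwise non-crossing diagonals with a fountain or a leapfrog at each limit point. Maximality of $\wt\cX$ implies maximality of $\cX$, and the converse is Lemma \ref{lem:max}.
\end{proof}

\begin{Corollary}
\label{cor:ct}
Let $M$ be admissible in $\overline S$ and set $S=\overline S\setminus L(M)$. The cluster tilting subcategories of $\cC(S,M)$ correspond to the maximal sets of pairwise non-crossing arcs with a fountain or a leapfrog at each point of $L(M)$.
\end{Corollary}

\begin{proof}
The lifts of the points of $L(M)$ belong to $L(\cZ)$, so the condition is necessary by Theorem \ref{thm:ct}.

Conversely, let $\cX$ satisfy the condition. For each $a\in L(M)$, one arc of a leapfrog or two arcs of a fountain cut off a disc containing a neighbourhood of $a$ in $\overline S$. Finitely many such neighbourhoods cover the compact set $L(M)$. Cut $\overline S$ along the corresponding arcs. Each piece either lies in one of the discs, and is then a disc, or has finitely many marked points. On a piece of the second kind, $\cX$ restricts to a maximal set of pairwise non-crossing arcs, hence to a finite triangulation. So a finite subset $\cX_1\subseteq\cX$ cuts $\overline S$ into discs.

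The lifts of $\cX_1$ cut the universal cover into a tree of discs, and each vertex lies in finitely many of these. Let $a\in L(\cZ)$. If $a$ lies on one of the discs, it is a lift of a point of $L(M)$, so $\wt\cX$ contains a fountain or a leapfrog at $a$. Otherwise, repeatedly crossing the side facing $a$ produces a leapfrog at $a$ in $\wt\cX_1$, as in Lemma \ref{lem:cover}(ii). Hence Theorem \ref{thm:ct} applies.
\end{proof}

\end{document}
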